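\documentclass[floatfix, twoside, twocolumn, aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\begin{document}

\title{Large price changes in an order book with feedback: when does liquidity run out?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study large price changes in the Santa Fe order book model with a cancellation rate that grows with the recent price trend. We prove that the book collapses in finite time if the asymptotic slope of this rate exceeds an explicit threshold, about 2.14 times the limit order rate, and that it never collapses for a smaller positive slope. Quadratic feedback is therefore unstable at any strength, contrary to a conjecture of Fosset, Bouchaud and Benzaquen. Below the threshold, returns have a power law tail whose exponent does not depend on the market order flow. On a logarithmic scale, low liquidity accounts for the whole of a large return and trading volume for none of it, even when order sizes are heavy tailed.
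\end{abstract}

\maketitle

Stock returns over short time intervals have power law tails \cite{Lux96,Go98}. A return depends both on the volume traded and on the density of limit orders available to absorb it, so either quantity could produce these tails. The distinction matters for risk management, since in the second case a large loss need not involve any large trade.

Gabaix et al.\ \cite{Ga03} derive the tail from large volumes acting through a fixed price impact function, and a recent solvable model follows this route \cite{Sato26}. Weber and Rosenow \cite{WeRo} found instead that five minute returns beyond five standard deviations go along with an unusually steep impact function rather than with a large order imbalance. Related evidence is given in \cite{Fa04,Gi06}. These empirical studies do not derive the tail, or the lack of liquidity, from the order flow. The derivations in \cite{BlCh13,De20} obtain a power law for returns by assuming one for the placement of limit orders.

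The closest work to ours is that of Fosset, Bouchaud and Benzaquen \cite{FBB}. They observed that price trends reduce liquidity, and added to the Santa Fe model \cite{Sm03} a cancellation rate quadratic in the trend. From simulations they conjectured that an infinitely wide book is stable below a positive critical feedback strength. Their analytical results concern reduced models of the spread, one of which shows rare activated crises in place of a transition.

Here, we analyze the full two-sided book. We show that the conjectured stable phase does not exist for quadratic feedback. A transition does occur for asymptotically linear feedback, and we locate it exactly. In the stable phase we derive the tail of the return distribution and prove an asymptotically exact form of the finding of \cite{WeRo}. All results are theorems about the model, and we use no market data.

Logarithmic prices take integer values. We write $a$ for the ask, $b$ for the bid and $S=(a+b)/2$ for the midquote. As in \cite{FBB}, limit orders of unit size arrive at rate $\lambda>0$ per site, sell orders at $p\ge\max(a-1,b+1)$ and buy orders at $p\le\min(b+1,a-1)$. Quotes are thus improved by one tick at a time, at the rings of two Poisson clocks of rate $\lambda$. Market orders arrive at rate $\mu\ge0$ on each side. Their sizes $q$ are i.i.d.\ positive integers with a finite moment of some order larger than one, which admits the tail exponent $3/2$ used in \cite{Ga03}. Each limit order is cancelled at rate
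\begin{equation}
\nu_t=f(|R_t|),\qquad R_t=\int_0^t e^{-\beta(t-t')}\,dS_{t'} ,
\end{equation}
where $\beta>0$, $f$ is continuous, and $f\ge f(0)=\nu_0>0$. We assume that the slope
\begin{equation}
\kappa=\lim_{r\to\infty}f(r)/r\in(0,\infty]
\end{equation}
exists, and set $\theta=2\lambda/\kappa$. The model of \cite{FBB} has $q=1$ and $f(r)=\nu_0+2\beta\alpha_Kr^2$, so that $\theta=0$ for every $\alpha_K>0$.

The initial book is prescribed on a finite interval containing both quotes. Outside it, the queues are independent Poisson variables with mean $\rho_0=\lambda/\nu_0$. Running such a book without feedback for any length of time gives a mixture of these states. The crisis time $t_c\le\infty$ is the limit, as $r\to\infty$, of the first time at which $|R|\ge r$. If $t_c$ is finite, the price makes unbounded excursions before $t_c$.

Let $\theta_c\approx0.937$ be the unique positive root of
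\begin{equation}
\theta\left[e^{-\theta}\,\mathrm{Ei}(\theta)+e^{\theta}E_1(\theta)\right]=2\left(1-e^{-\theta}\right),
\label{crit}
\end{equation}
where Ei and $E_1$ are the exponential integrals, and let $\kappa_c=2\lambda/\theta_c\approx2.14\,\lambda$. We prove two statements.

{\it i) If $\kappa_c<\kappa\le\infty$, then $t_c<\infty$ with probability one, even for $\mu=0$.}

{\it ii) If $0<\kappa<\kappa_c$, then $t_c=\infty$ with probability one. For every fixed $\Delta t>0$, the return $G=S_{\Delta t}-S_0$ satisfies
\begin{equation}
P(|G|>x)=x^{-(1+\alpha)+o(1)},\qquad x\to\infty .
\label{tail}
\end{equation}
The number $\alpha\in(0,1]$ is given by Eq.~\ref{alpha} and depends only on $\theta$. Let $Q$ be the total buy and sell volume up to $\Delta t$, and let $\chi=1/\rho_{\Delta t}$ be the inverse of the order density in Eq.~\ref{rho}. Conditionally on $|G|>x$,
\begin{equation}
\frac{\ln\chi}{\ln|G|}\to1,\qquad\frac{\ln(1+Q)}{\ln|G|}\to0
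\label{shares}
\end{equation}
in probability as $x\to\infty$.}

In particular, Eq.~\ref{tail} holds with the same exponent for intervals without a single trade. Below, $C$ and $\delta$ denote positive constants that may change from line to line.

{\bf Order density behind the quotes:}
Let $[B_t,A_t]$ be the smallest interval that contains the initial interval and all past quotes. We call it the inner book. Sites outside it have not yet influenced the price, and each is an infinite server queue, as in \cite{BlCh13}. Given the history of the inner book, the outer queues are therefore independent Poisson variables with a common mean $\rho_t\le\rho_0$, where
\begin{equation}
\dot\rho=\lambda-\nu\rho .
\label{rho}
\end{equation}
Thus $1/\rho$ is the slope, at large volume, of the virtual price impact of \cite{WeRo}. The inner book together with $R$, $\rho$ and the accumulated volume $Q_t$ is a Markov process. We denote its generator by $\mathcal G$.

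Let $n_a,n_b\ge1$ be the numbers of inner sell and buy orders, and define
\begin{align}
W&=(A-a)+(b-B),\nonumber\\
X&=2R+(A-a)-(b-B).
\end{align}
The width $W$ grows only at clock rings, by one unit each, and $|X-2R|\le W$. The variable $X$ jumps only when $A$ or $B$ does, and by the same amount. Between jumps $\dot X=-2\beta R$.

Limit orders raise $n_a$ at a rate of at most $\lambda(W+2)$. A cancellation lowers $n_a$ by one if $n_a\ge2$. If $n_a=1$, it moves $A$ to the next occupied site. The gap $D$ to that site is distributed as $\lceil e/\rho\rceil$, with $e$ a unit exponential variable, and gaps are independent of the sizes of the occupied queues. The buy side is symmetric.

For a Poisson variable $n$ with mean $\rho$ and an integer $j\ge0$, one has $\E[n;n>j]=\rho P(n>j)+(j+1)P(n=j+1)$. Hence
\begin{equation}
\E[n-j\mid n>j]\le1+\rho .
\label{queue}
\end{equation}
This bounds the mean size of a newly exposed queue, also when a market order has consumed part of it. We call a state clean if $n_a=n_b=1$ and $W=0$.

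{\bf Large events and the critical feedback:}
We first study an auxiliary process which keeps only the terms that dominate at large $|X|$. In the time $\tau=\int\nu\,dt$, it is defined by $d\rho/d\tau=\theta/|X|-\rho$ and by jumps $X\to X+\mathrm{sgn}(X)\,\xi/\rho$ at rate two, where $\xi$ has density $e^{-|\xi|}/2$. In this section $\theta>0$.

The product $y=\rho|X|$ relaxes according to $dy/d\tau=\theta-y$. If it equals $y$ just before a jump, its values just after this jump and just before the next one are
\begin{equation}
z=|y+\xi|,\qquad y'=\theta(1-U)+zU ,
\label{chain}
\end{equation}
where $U$ has density $2U$ on $(0,1)$. In between, $1/\rho$ is multiplied by $z/y'$. The density of $z$ is $(e^{-|z-y|}+e^{-z-y})/2$, which is at most $\min(1,e^{y-z})$.

The stationary density of $y$ is
\begin{equation}
\pi(y)=\frac{e^{-|y-\theta|}-e^{-y-\theta}}{2(1-e^{-\theta})}.
\end{equation}
To verify this, note that one jump turns $\pi$ into the bounded solution $v$ of $v-v''=\pi$ with $v'(0)=0$. This solution is $v=[\pi+(\theta-y)\pi']/2$, since that function is continuous and has $v'=(\theta-y)\pi/2$. It follows that $[(\theta-y)\pi]'=2(v-\pi)$. Together with $\pi(0)=0$, this is the stationary master equation.

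As $d\ln(1/\rho)/d\tau=1-\theta/y$, the mean growth rate of $\ln(1/\rho)$ is
\begin{equation}
\gamma=1-\frac{\theta F(\theta)}{1-e^{-\theta}},\quad
F=\frac{e^{-\theta}\mathrm{Ei}(\theta)+e^{\theta}E_1(\theta)}{2}.
\end{equation}
It has the sign of $\Delta(\theta)=(1-e^{-\theta})/\theta-F(\theta)$. From $F-F''=1/\theta$ we obtain
\[
\Delta-\Delta''=\int_0^1(1-v^2)e^{-\theta v}\,dv-\frac1\theta<0 ,
\]
so $\Delta$ has no nonnegative local maximum. Moreover $\Delta(0+)=1$, $\Delta(1)\approx0.632-0.647<0$ and $\Delta(\infty)=0$. Hence Eq.~\ref{crit} has exactly one positive root, with $\gamma>0$ for $\theta<\theta_c$ and $\gamma<0$ for $\theta>\theta_c$.

A jump reverses the sign of $X$ with probability $e^{-y}/2$. In that case $z$ is a unit exponential variable independent of the past. Reversals therefore divide the evolution of $y$ into i.i.d.\ cycles. Let $M$ be the factor by which $1/\rho$ changes during one cycle.

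The number $J$ of jumps in a cycle has an exponential tail, because $\E[y'|y]\le(\theta+2y+2)/3$ and the reversal probability is bounded below on bounded sets \cite{MeTw}. Since $z/y'\le1/U$ and $y'/z\le1+\theta/z$, the moments of order $\pm1/2$ of the change of $1/\rho$ over $j$ steps are at most $C^j$. H\"older's inequality gives
\[
\E M^s\le\sum_jC^{2|s|j}P(J=j)^{1-2|s|}<\infty
\]
for small $|s|$. By the renewal reward theorem, $\E\ln M$ equals $\gamma$ times the mean duration of a cycle.

For $\theta<\theta_c$ we thus have $\E M^s<1$ for small negative $s$. For $\theta>\theta_c$ we define
\begin{equation}
\alpha=\sup\{s>0:\ \E M^s<1\}>0 .
\label{alpha}
\end{equation}
This is the moment condition familiar from Kesten's theory of random recursions \cite{Ke73}. By convexity, $\E M^s<1$ for $0<s<\alpha$, and $1<\E M^s\le\infty$ for $s>\alpha$.

{\bf A test function for large trends:}
To return to the order book we use the Lyapunov function method \cite{MeTw}. The generator of the auxiliary process maps $|X|^sh(y)$ to $|X|^s\mathcal Lh(y)$, where
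\[
\mathcal Lh=(\theta-y)h'+2\mathcal Kh-2h,\quad
\mathcal Kh(y)=\E[(z/y)^sh(z)] .
\]
For $\epsilon>0$ let $w(y)=(1+1/y)^{\max(s,0)}(1+y)^\epsilon$. We construct $h\in C^1(0,\infty)$ with
\begin{gather}
\delta(1+y)^\epsilon\le h\le C(1+y)^\epsilon,\nonumber\\
(1+y)|h'|+\mathcal Kh\le Cw,\qquad\mathcal Lh\le-\delta w .
\label{test}
\end{gather}
For $\theta>\theta_c$ we do so for all $0<s<\alpha$ and $\epsilon>0$. For $0\le\theta<\theta_c$ we do so for some $-1<s<0$ and $0<\epsilon<|s|$.

Suppose first that $\theta>0$, $-1<s\le1$ and $\E M^s<1$. Define
\[
\mathcal P\phi(y)=\E[(z/y')^s\phi(y')],\qquad\mathcal A\phi(z)=\E[\phi(y')\mid z],
\]
and $u=y^sw$. Then $\mathcal Pu(y)=\E[z^s\mathcal Aw(z)]$ is bounded on bounded sets. As $z\to\infty$, $\mathcal Aw(z)/z^\epsilon$ tends to $\E U^\epsilon<1$, and $\mathcal Pu/u$ has the same limit as $y\to\infty$. For some $L$ we therefore have
\begin{equation}
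\mathcal Pu\le(1-\delta)u+C\,\mathbf 1_{(0,L]} .
\label{foster}
\end{equation}

We claim that $\Gamma=\sum_{j\ge0}\mathcal P^j\mathbf 1_{(0,L]}$ satisfies $\Gamma\le Cu$. It is the expected sum of $\rho^{-s}$ over all jumps made from $y\le L$, if $\rho=1$ initially. Each such jump is a reversal with probability at least $e^{-L}/2$. For a process started just after a reversal, the expected sum is thus at most $2e^L\sum_{j\ge1}(\E M^s)^j<\infty$. Since the density of $z$ is at most $e^{y-z}$, it follows that $\Gamma$ is bounded on $(0,L]$. For $y>L$, Eq.~\ref{foster} makes $\rho^{-s}u(y)$ a supermartingale until the chain enters $(0,L]$, where $u$ is bounded below. This proves the claim.

Applying $\mathcal P^j$ to Eq.~\ref{foster} and summing yields
\begin{equation}
u\le H:=\sum_{j\ge0}\mathcal P^ju\le Cu .
\end{equation}
For $s=1$ this is impossible: $u\ge y$ and $X$ is a martingale from jump to jump, so every term of the sum is at least $y$. We conclude that $\E M\ge1$ and $\alpha\le1$.

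Now let $s<1$, $g=y^{-s}H$ and $h=\mathcal Ag$. Then $w\le g\le Cw$. The first line of Eq.~\ref{test} follows from $y'\ge\theta(1-U)$ and $\E(1-U)^{-s}<\infty$. The identity $H=u+\mathcal PH$ reads $g=w+\mathcal Kh$. Differentiating $h(y)=2(y-\theta)^{-2}\int_\theta^y(v-\theta)g(v)\,dv$ gives
\[
(y-\theta)h'=2(g-h).
\]
Hence $\mathcal Lh=-2w$, and the bound on $h'$ holds away from $y=\theta$. It also holds near $\theta$, because $y^s\mathcal Kh$ is a convolution with $e^{-|\xi|}/2$, so that $g$ and $h$ are $C^1$.

For $\theta=0$ we take $h=(y+\eta)^{1/4}$, $\epsilon=1/4$ and $s=-1/4-\eta$, with $\eta>0$ small. By the Cauchy--Schwarz inequality,
\[
(\mathcal Kh)^2\le y^{1/2}\;\E(y/z)^{2\eta}\;\E(1+\eta/z)^{1/2}.
\]
Since $\E z^{-1/2}\le C(1+y)^{-1/2}$, the two expectations are at most $C^{4\eta}$ and $1+C\sqrt\eta$. Thus $\mathcal Kh\le\frac{17}{16}y^{1/4}$ for small $\eta$. With $v=y^{1/4}/h\in(0,1)$ we find
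\[
\mathcal Lh/h\le-v^4/4+17v/8-2\le-1/8 .
\]
The other bounds in Eq.~\ref{test} are immediate.

{\bf Drift in the full order book:}
From now on let $\hat X=\max(|X|,1)$, $y=\rho\hat X$, and
\begin{gather*}
V=\hat X^sh(y),\qquad Z=\hat X^sw(y),\\
N=n_an_b\,e^{c\rho}(1+Q_t)^\epsilon .
\end{gather*}
The factor $N$ accounts for queues with more than one order. Let $\mathcal G_0$ be the generator without market orders. We show that for suitable constants $c\ge2$ and $L$,
\begin{equation}
\mathcal G_0(NV)\le-\delta\nu NZ\quad\text{if }|X|\ge L(1+W).
\label{drift}
\end{equation}
In the proof, $o(1)$ refers to $L\to\infty$, uniformly in the state.

Let $V_\pm$ be the mean of $V$ after $X\to X\pm D$. We compare it with the jump $X\to X\pm e/\rho$, which lands within one tick of the same point. Eq.~\ref{test} gives $|\partial_X\ln V|\le C/\hat X$, so landing points of modulus at least $K$ cause a relative error of at most $C/K$. The remaining points contribute at most $C(K)/|X|$, because $P(D=j)\le\rho e^{-\rho(j-1)}\le1/(j-1)$. As $s>-1$ and $K$ is arbitrary,
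\[
V_++V_-\le|X|^s\,[2\mathcal Kh+o(1)w].
\]

Cancellations of sell orders contribute $-\nu NV$ to $\mathcal G_0(NV)$ if $n_a\ge2$. If $n_a=1$, they contribute at most $\nu N[(1+\rho)V_+-V]$ by Eq.~\ref{queue}. The second expression is thus an upper bound in both cases. The change of $\rho$ contributes
\[
\nu N|X|^s\left[\left(\frac{\lambda|X|}{\nu}-y\right)h'+c\left(\frac\lambda\nu-\rho\right)h\right],
\]
and $\lambda|X|/\nu=\theta+o(1)$. Including the buy side, the sum of these terms is at most
\[
\nu N|X|^s\left[\mathcal Lh+\rho\,(2\mathcal Kh-ch)+o(1)w\right].
\]
We fix $c$ so that $2\mathcal Kh\le ch$ for $y\ge1$. For $y<1$ we have $\rho<1/|X|=o(1)$. The bracket is therefore at most $-\delta w$.

Inner limit orders and the decay of $X$ contribute at most $C(1+W)NV$. This is $o(1)\nu NZ$ because $\nu\ge\delta L(1+W)$, which proves Eq.~\ref{drift}. The proof also applies when the two clocks are switched off.

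{\bf Strong feedback and liquidity crises:}
Let $\theta<\theta_c$, so that $-1<s<-\epsilon$. Start from a clean state with $|X|=r>L$ and any $\rho\le\rho_0$, and count volume from this moment. Switch off market orders and clocks, so that $W$ stays zero.

Initially $NV\le Cr^{s+\epsilon}$. While $|X|\ge L$, Eq.~\ref{drift} shows that $NV$ has drift at most $-\delta$, and for $|X|\le L$ we have $NV\ge\delta$. By optional stopping, the probability of reaching $|X|\le L$ is $O(r^{s+\epsilon})$. The same bound holds for the mean time until this happens or a crisis occurs. The events we switched off occur within a time $t$ with probability at most $2(\lambda+\mu)t$. In the full model, then,
\[
P(t_c>t)\le Cr^{s+\epsilon}(1+1/t)+2(\lambda+\mu)t .
\]
Choosing $t=r^{(s+\epsilon)/2}$, we obtain
\begin{equation}
P(t_c>1/2)\to0\qquad(r\to\infty),
\label{seed}
\end{equation}
uniformly in $\rho$.

It remains to show that such runs are attempted again and again. The inner book widens with time, so we now condition on less information. Call an order marked if it belongs to the prescribed initial book or has ever stood at a best quote. Let $\mathcal H_t$ be the history of quotes, marked orders, market orders and clocks.

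Given $\mathcal H_t$, the unmarked queues behind the quotes are independent Poisson variables with means $\rho_t(1-d_p)$. Initially $d_p=1$ in the prescribed interval and $d_p=0$ outside it. The deficit $d_p$ is set to one when a quote at $p$ is improved upon. Otherwise Eq.~\ref{rho} gives $\dot d_p=-\lambda d_p/\rho\le-\nu_0d_p$. Each ring adds at most one to $d=\sum_pd_p$, so $\E[d;\,t<t_c]$ is bounded in $t$.

The number $m$ of marked orders is controlled in the same way. Cancellations remove marked orders at rate $\nu m$. They expose new queues at rate at most $2\nu$, each adding at most $1+\rho$ marked orders on average. Arrivals and market orders contribute a bounded drift, by Eq.~\ref{queue}. The drift of $m+2\rho$ is thus at most $C-\nu(m-2)$. As $m\ge2$ and $\nu\ge\nu_0$, $\E[m;\,t<t_c]$ is also bounded.

Suppose that $m+d\le k$ at time $t<t_c$. Consider the following sequence of events, completed within time $1/2$ and with no ring, market order or arrival at a quote in between. First, all marked orders except one at each quote are cancelled. Next, the remaining order on the side to which $R$ points is cancelled (either side if $R=0$). It exposes a gap of at least $r$, followed by a single order. All orders are cancelled at the same rate $\nu\ge\nu_0$, and all Poisson means are at most $\rho_0$. The probability of this sequence therefore has a positive lower bound that depends on $k$ and $r$, but not on the state.

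Afterwards $|2R|\ge r$, and we take $[b,a]$ as the new inner book. The state is clean except for the deficits. Its law is that of a clean state conditioned on the absence of an independent part of the orders, whose total mean is at most $\rho_0k$. This conditioning raises the probability in Eq.~\ref{seed} by a factor of at most $e^{\rho_0k}$. Taking $r$ large, we find
\[
P(t_c\le t+1\mid\mathcal H_t)\ge\delta(k)>0\quad\text{if }m+d\le k .
\]
By Fatou's lemma, almost every path with $t_c=\infty$ has $m+d\le k$ at infinitely many integer times, for some $k$. By L\'evy's zero--one law, $P(t_c<\infty\mid\mathcal H_t)\to0$ on almost every such path. Hence $P(t_c=\infty)=0$, which proves i).

The crisis is a loss of liquidity, in the sense that $\inf_{t<t_c}\rho_t=0$. Otherwise Eq.~\ref{rho} would give $\int_0^{t_c}\nu\,dt<\infty$, and $X$ would jump only finitely often.

In \cite{FBB} the book lives on a grid of $\mathcal N$ sites, and a crisis is the first time $t_c^{\mathcal N}$ at which one side is empty. This is the time at which a quote of our book leaves the grid. For grids centered on the initial price, these times increase to $t_c$. Therefore
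\begin{equation}
\lim_{T\to\infty}\lim_{\mathcal N\to\infty}P(t_c^{\mathcal N}\le T)=1\quad\text{for all }\alpha_K>0 .
\end{equation}
The conjecture in Eq.~(5) of \cite{FBB} is that this limit vanishes below a critical value of $\alpha_K$, estimated there as about $0.06$ for one set of parameters. The critical value is in fact zero, so the apparently stable regime of the simulations is metastable.

{\bf Weak feedback and large returns:}
Let $\theta>\theta_c$. Fix $0<\epsilon<\alpha$ with $\E q^{1+2\epsilon}<\infty$, and let $\epsilon\le s<\alpha$. Now $Z=(\hat X+1/\rho)^s(1+y)^\epsilon$, so that $\hat X^s\le Z\le C(V+\rho^{-s})$.

A market order of size $q$ moves $X$ by at most a sum $\Sigma$ of $q$ gaps. The new value of $V$ is at most $CZ(1+\rho\Sigma)^{s+\epsilon}$, with mean at most $CZq^{s+\epsilon}$. Given the gaps, Eq.~\ref{queue} shows that $N$ grows on average by a factor of at most $Cq^\epsilon$. Market orders thus contribute at most $CNZ$ to $\mathcal G(NV)$.

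We follow the process while $W\le k$, for an integer $k\ge\max(W_0,1)$. Constants do not depend on $k$. Where Eq.~\ref{drift} does not apply, $\hat X$ and $\nu$ are at most $Ck$. There, every contribution to $\mathcal G(NV)$ is at most $CkNZ$, by Eq.~\ref{test} and $V_\pm\le CZ$. In all states, therefore,
\[
\mathcal G(NV)\le CkN(V+\rho^{-s})-\delta\nu NZ .
\]
The same bookkeeping with $V$ replaced by one gives $\mathcal GN\le CkN$, since $c\ge2$. To cancel the term $\rho^{-s}$ we use $\psi=\rho_0^{1-s}-\rho^{1-s}\ge0$, for which
\[
\mathcal G(N\psi)\le CkN+C\nu N-(1-s)\lambda\rho^{-s}N .
\]
Let $\Psi=N(V+C_1k\psi+k^{1/s})$ with $C_1$ large. Then
\[
\mathcal G\Psi\le Ck\Psi+\nu N(Ck-\delta Z).
\]
If $Ck>\delta Z/2$, then $\hat X$ and $\nu$ are $O(k^{1/s})$, so $k\nu N=O(k\Psi)$. After adjusting constants,
\begin{equation}
\mathcal G\Psi\le Ck\Psi-\delta\nu NZ .
\label{global}
\end{equation}
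Thus $e^{-Ckt}\Psi$ is a nonnegative supermartingale until $W$ exceeds $k$. Since $\Psi\ge\delta|X|^s$, no crisis can occur before then. As $k$ is arbitrary, $t_c=\infty$.

We have $1\le\Psi\le Ck^{1/s}NZ$. Let $\sigma$ be the smaller of $2\Delta t$ and the time at which $W$ exceeds $k$. Eq.~\ref{global} gives
\begin{align}
\E\int_0^\sigma\nu NZ\,dt&\le Ck^{1/s}e^{Ck},\label{occ}\\
\E\exp\Big(\delta k^{-1/s}\!\int_0^\sigma\nu\,dt\Big)&\le Ck^{1/s}e^{Ck}.\label{expo}
\end{align}
We choose $k=\lceil\ln x/\sqrt{\ln\ln x}\,\rceil$. The right hand sides are then $x^{o(1)}$. The number of rings is a Poisson variable, so $P(\sigma<2\Delta t)$ decays faster than any power of $x$.

The return is $G=R_{\Delta t}+\beta\int_0^{\Delta t}R\,dt$, and $|R|\le C\nu$. By Eq.~\ref{expo}, $P(|G-R_{\Delta t}|>\sqrt x)$ also decays faster than any power. It is therefore enough to study $R_{\Delta t}$.

Let $Y_t=(1+Q_t)\max(y,1/y)$ and, for $\eta\ge0$,
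\[
p(t)=P(|R_t|>x,\ Y_t\ge x^\eta).
\]
On this event, if $W\le k$, we have $\nu NZ\ge\delta x^{1+s+\epsilon\eta}$. Eq.~\ref{occ} thus bounds $\int_0^{2\Delta t}p\,dt$ by $x^{-1-s-\epsilon\eta+o(1)}$.

To pass to a fixed time, note that the Markov process stays in its initial state for an exponential time with some finite rate $\Lambda$, because $R=0$ and $\rho=\lambda/\nu_0$ there. Hence
\begin{equation}
p(t+t')\ge e^{-\Lambda t'}p(t).
\label{shift}
\end{equation}
This gives $p(\Delta t)\le C\int_{\Delta t}^{2\Delta t}p\,dt$. Letting $s\to\alpha$ at fixed $\epsilon$, we obtain
\begin{equation}
P(|R_{\Delta t}|>x,\ Y_{\Delta t}\ge x^\eta)\le x^{-1-\alpha-\epsilon\eta+o(1)} .
\label{upper}
\end{equation}
For $\eta=0$ this is the upper bound in Eq.~\ref{tail}.

{\bf Large returns without trading:}
For the lower bound we may set $\mu=0$, at the cost of a factor $e^{-2\mu\Delta t}$. Fix $s>\alpha$ and $I=[\theta+1,\theta+2]$. We call the evolution from a clean state with $y\in I$ up to the $(j+1)$th reversal a block. Let $\omega$ be the factor by which $|X|$ changes during the block.

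In the auxiliary process, $1/\rho$ does not decrease before the first jump, and this jump is a reversal with probability at least $e^{-\theta-2}/2$. It is followed by $j$ independent cycles, and the final value $y_{\rm end}$ is an independent exponential variable. With $I^\circ$ the interior of $I$,
\[
\E[\omega^s;\ y_{\rm end}\in I^\circ]\ge\delta\,(\E M^s)^j .
\]
We fix $j$ so that the right hand side exceeds $2+2^s$. The part of the expectation with $\omega>2$ then exceeds two.

Now start the order book in a clean state with $|X|=r\to\infty$ and with $y$ converging to a point of $I$. We couple it to the auxiliary process by using the same waiting times in $\tau$, the same signs, and $D=\lceil|\xi|/\rho\rceil$. Any fixed number of jumps takes a real time of order $1/r$, during which $\rho$ is of order $1/r$. The probability of an inner arrival or of a multiple queue tends to zero. So do the effects of rounding, of $\beta$, and of $\lambda|X|/\nu-\theta$. Thus $X/r$ and $r\rho$ converge in probability to their auxiliary counterparts, jump by jump.

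Call a block good if it lasts less than $L/r$, has $2<\omega<L$, and ends in a clean state with $y\in I$. For all sufficiently large $L$ and $r$,
\begin{equation}
\E[\omega^s;\ \text{good}]\ge1\quad\text{for all }y\in I .
\label{block}
\end{equation}
Otherwise there would be counterexamples with $L,r\to\infty$ and convergent $y$, along which Fatou's lemma gives a lower limit of at least two.

We fix such an $L$. With positive probability, the book reaches before time $\Delta t/4$ a clean state with $y\in I$ in which $r$ is large enough for Eq.~\ref{block} and exceeds $8L/\Delta t$. Indeed, it suffices that all inner orders are cancelled quickly, that one single order is exposed on each side, and that the last gap is very large. If nothing else happens, $y$ then relaxes into $I$ in a time of order $(\ln r)/r$.

From there we run blocks until one is not good or one ends with $|X|>4x$. Good blocks at least double $|X|$, so together they last less than $2L/r<\Delta t/4$. By Eq.~\ref{block}, the value of $|X|^s$ at the ends of blocks, set to zero after a block that is not good, is a submartingale. It is bounded by $(4Lx)^s$. Hence a clean state with $4x<|X|\le4Lx$ is reached before $\Delta t/2$ with probability at least $\delta x^{-s}$.

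In that state the total event rate is at most $Cx$. With probability at least $1/2$, the inequality $|R|>x$ therefore persists for a time $\delta/x$. Using Eq.~\ref{shift} with $\eta=0$,
\[
P(|R_{\Delta t}|>x)\ge\delta\int_0^{\Delta t}P(|R_t|>x)\,dt\ge\delta x^{-1-s}.
\]
Letting $s\to\alpha$ completes the proof of Eq.~\ref{tail}.

Finally, we divide Eq.~\ref{upper}, with $x/2$ in place of $x$, by Eq.~\ref{tail}. Given $|G|>x$, we find $Y_{\Delta t}<x^\eta$ with probability tending to one, for every $\eta>0$. Also $\hat X/|G|\to2$ in conditional probability. Since $1+Q\le Y_{\Delta t}$ and $\chi=\hat X/y$, this proves Eq.~\ref{shares} and hence ii).

In summary, we have decided between volume and liquidity as the cause of extreme returns in an order book with trend dependent cancellations. Stability is governed by the ratio of the feedback slope to the limit order rate, with the exact threshold of Eq.~\ref{crit}, and quadratic feedback always leads to a crisis. Below the threshold, a power law emerges from uniform order placement, and the size of a large return is set by the slope of the price impact function, as observed in \cite{WeRo}. We have not treated the cases $\kappa=0$ and $\kappa=\kappa_c$, and we have no closed form for $\alpha$. The tail exponent $1+\alpha$ is at most two, below the empirical values of about three to four \cite{Go98,WeRo}. A model that reproduces these values asymptotically must therefore include a stabilizing effect that is absent here.

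\end{document}
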